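\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf A short proof of the stability of contact--rarefaction waves
for the compressible Navier--Stokes--Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao and Zhu proved that a weak viscous contact wave, alone or between two weak
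rarefaction waves, is asymptotically stable for the one-dimensional
Navier--Stokes--Maxwell equations. We give a short proof that covers both cases
at once. An elementary Hardy inequality, applied to the entropy and the magnetic
flux, replaces the heat kernel estimates and their cubic corrections. The
derivatives of the electromagnetic field are controlled by reusing the basic
energy identity, and those of the fluid by one linear estimate with constant
coefficients. The restriction on the dielectric constant becomes
$\varepsilon u_-^2<1$: the gas moves more slowly than light.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

A conducting gas exchanges momentum with the electromagnetic field through the
Lorentz force and receives heat from it through Ohmic dissipation. For planar
motion of a viscous, heat-conducting, quasi-neutral gas, the balance laws in
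Lagrangian coordinates $(x,t)\in\R\times\R_+$ are
\begin{equation}\label{nsm}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x-vJb,\\
&c_v\theta_t+pu_x=\kappa\Big(\frac{\theta_x}{v}\Big)_x+\mu\frac{u_x^2}{v}+vJ^2,\\
&\varepsilon\Big(E_t-\frac uvE_x\Big)-\frac{b_x}{v}+J=0,\qquad J=E+ub,\\
&b_t-\frac uvb_x-\frac{E_x}{v}=0.
\end{aligned}\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$, the temperature
$\theta>0$, and the electric and magnetic fields $E$ and $b$. The pressure,
internal energy and entropy are
\[
p=\frac{R\theta}{v},\qquad e=c_v\theta,\qquad s=c_v\ln\theta+R\ln v,\qquad
c_v=\frac{R}{\gamma-1},
\]
and $R,\mu,\kappa,\varepsilon>0$, $\gamma>1$ are constants. Writing
$z=(v,u,\theta)$, we prescribe
\begin{equation}\label{data}
(z,E,b)(x,0)=(z_0,E_0,b_0)(x)\longrightarrow(z_\pm,0,0)\quad\text{as }x\to\pm\infty .
\end{equation}

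When $E=b=0$, \eqref{nsm} is the Navier--Stokes system. For that system the
stability of rarefaction waves goes back to Matsumura--Nishihara \cite{MN} and
Kawashima--Matsumura--Nishihara \cite{KMN}, and that of viscous contact waves on
the line to Huang--Matsumura--Xin \cite{HMX} and Huang--Xin--Yang \cite{HXY}.
Huang--Li--Matsumura \cite{HLM} treated their superposition by means of an
inequality weighted by the heat kernel. That inequality is still the tool used
in recent work, such as Wang--Zhang \cite{WZ} and Hu--Sun \cite{HS}. For the
Navier--Stokes--Maxwell equations, see Luo--Yao--Zhu \cite{LYZ} for isentropic
rarefaction waves and Yao--Zhu \cite{YZout} for the outflow problem. The theorems
reproved here are due to Yao--Zhu \cite{YZ}, whose proof is the only one we know.
It treats the contact wave in eight lemmas and then reworks the lower-order
estimates for the composite wave.

The main obstacle is that the contact wave puts into the energy balance a
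quadratic term without a sign, whose coefficient decays only like $(1+t)^{-1}$.
As in \cite{HLM,YZ}, we control it by a weighted space-time estimate. Three
changes shorten the argument.

First, the weighted estimate for the two modes of speed zero comes from the
identity
\[
\frac1{1+t+x^2}=\Big(\frac{2(1+t)}{1+t+x^2}\Big)_t+\Big(\frac{x}{1+t+x^2}\Big)_x .
\]
We apply it to the entropy perturbation and to $vb$. Their equations contain no
term of the form (perturbation)$\,\times u_x$, so the cubic corrections of
\cite{HLM,YZ} are not needed. The same computation with another weight bounds the
interaction of the field with the rarefaction waves. Both bounds are obtained
before the energy estimate and independently of it.

Second, we differentiate Maxwell's equations with $v^{-1}\partial_x$, which
commutes with them. One energy identity then serves at both orders, and an exact
formula for $(1-\varepsilon u^2)b_x$ replaces the absorption arguments that
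restrict $\varepsilon$ in \cite{YZ}.

Third, above order zero the fluid equations need only be viewed as a perturbation
of a system with constant coefficients. One linear estimate replaces the five
nonlinear ones in \cite[Lemmas 3.4--3.8]{YZ}.

Several ingredients are borrowed. The law $(vb)_t=J_x$, the multipliers that
produce the dissipation $vJ^2$, and the test of Amp\`ere's law against $b_x$ come
from \cite{YZ}. The multiplier for the acoustic modes is adapted from \cite{HLM}.
The entropy difference is also the unknown to which Hu--Sun \cite{HS} apply the
heat kernel inequality. The relative entropy is that of \cite{KMN}, the estimate
of $v_x$ goes back to Kanel' \cite{Kanel}, and weights built from a wave to control
the other families go back to Goodman \cite{Goodman}. Writing a weight as a
divergence is the classical way to prove Hardy's inequality.

\medskip
\noindent\textbf{Notations.} The constants $c,C>0$, and those implied by
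$O(\cdot)$, depend only on $z_-$ and $R,\gamma,\mu,\kappa,\varepsilon$. The norms
of $L^2(\R)$ and $L^2(\R\times(0,T))$ are $\|\cdot\|$ and $\|\cdot\|_T$. Unmarked
integrals $\int$ and $\iint$ are over $\R$ and $\R\times(0,T)$. We put
\[
\tau=1+t,\qquad \rho=(\tau+x^2)^{1/2}.
\]

\subsection{The wave profiles and main results}

Let $z^m_\pm=(v^m_\pm,u^m,\theta^m_\pm)$ be two states with the same velocity and
the same pressure $p^m$, and set $\kappa_0=\kappa(\gamma-1)/(\gamma R)$. The viscous
contact wave $Z^c=(V^c,U^c,\Theta^c)$ joining them is given by
\begin{equation}\label{contact}
\Theta^c_t=\frac{\kappa_0p^m}{R}(\ln\Theta^c)_{xx},\quad
\Theta^c(\pm\infty,t)=\theta^m_\pm,\quad
V^c=\frac{R\Theta^c}{p^m},\quad U^c=u^m+\kappa_0(\ln\Theta^c)_x,
\end{equation}
where $\Theta^c$ is the monotone solution depending only on $x/\sqrt\tau$.

Given a profile $Z=(V,U,\Theta)$, we write
\[
\Phi=(\phi,\psi,\zeta)=z-Z,\qquad W=(\Phi,E,b),\qquad
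N(t)^2=\|\Phi(t)\|_{H^2}^2+\|(E,b)(t)\|_{H^1}^2 .
\]
For a time interval $I$, the space $X(I)$ consists of those $W$ for which
\[
N\in L^\infty(I),\quad \phi_x\in L^2(I;H^1),\quad
(\psi_x,\zeta_x)\in L^2(I;H^2),\quad (E_x,b_x)\in L^2(I;L^2).
\]

\begin{theorem}[Viscous contact wave]\label{thm1}
Fix $z_-$ and $\varepsilon>0$ with
\begin{equation}\label{light}
\varepsilon u_-^2<1 .
\end{equation}
There are $\varepsilon_1,\delta_1,C_0>0$ with the following property. Suppose that
$u_+=u_-$ and $p_+=p_-$, and let $Z=Z^c$ with $z^m_\pm=z_\pm$. If
$\delta:=|z_+-z_-|\le\delta_1$ and $N(0)^2\le\varepsilon_1$, then
\eqref{nsm}--\eqref{data} has a unique global solution with $W\in X([0,\infty))$.
It satisfies
\begin{equation}\label{conclusion}
\sup_{t\ge0}N(t)^2\le C_0\big(N(0)^2+\delta^{1/4}\big)\le2C_0\varepsilon_1,
\qquad \lim_{t\to\infty}\|W(t)\|_{L^\infty}=0 .
\end{equation}
\end{theorem}

Suppose now that the Riemann solution of the Euler equations with data $z_\pm$
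consists of a 1-rarefaction $z^r_-(x/t)$ from $z_-$ to $z^m_-$, a contact
discontinuity from $z^m_-$ to $z^m_+$, and a 3-rarefaction $z^r_+(x/t)$ from
$z^m_+$ to $z_+$. Any of the three may be trivial. We write $z_+\in R_1CR_3(z_-)$
and define the total strength
\begin{equation}\label{strength}
\delta=|z^m_--z_-|+|z^m_+-z^m_-|+|z_+-z^m_+| .
\end{equation}
Let $\lambda_\pm(v,s)=\pm\sqrt{\gamma p/v}$, and let $w_\pm$ solve
\[
w_t+ww_x=0,\qquad w(x,0)=w_0(x)=\frac{w_r+w_l}2+\frac{w_r-w_l}2\tanh x,
\]
where $w_l\le w_r$ are the values of $\lambda_\pm$ at the left and right states of
$z^r_\pm$. The smoothed rarefaction waves $Z^r_\pm=(V^r_\pm,U^r_\pm,\Theta^r_\pm)$
are the exact solutions of the Euler equations defined by
\[
\lambda_\pm(V^r_\pm,s_\pm)=w_\pm(x,\tau),\quad
U^r_\pm=u_\pm-\int_{v_\pm}^{V^r_\pm}\lambda_\pm(v,s_\pm)\dd v,\quad
\Theta^r_\pm=\theta_\pm\Big(\frac{v_\pm}{V^r_\pm}\Big)^{\gamma-1}.
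\]
The composite wave is
\begin{equation}\label{composite}
Z=Z^c+(Z^r_--z^m_-)+(Z^r_+-z^m_+).
\end{equation}

\begin{theorem}[Composite wave]\label{thm2}
Fix $z_-$ and $\varepsilon>0$ satisfying \eqref{light}. There are
$\varepsilon_1,\delta_1,C_0>0$ with the following property. Let
$z_+\in R_1CR_3(z_-)$, and define $\delta$ and $Z$ by \eqref{strength} and
\eqref{composite}. If $\delta\le\delta_1$ and $N(0)^2\le\varepsilon_1$, then
\eqref{nsm}--\eqref{data} has a unique global solution with $W\in X([0,\infty))$.
It satisfies \eqref{conclusion} and
\begin{equation}\label{limit}
\lim_{t\to\infty}\sup_{x\in\R}
\big|z(x,t)-Z^c(x,t)-z^r_-(x/t)-z^r_+(x/t)+z^m_-+z^m_+\big|=0 .
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{YZ}. The bounds on
$\varepsilon$ given there imply $\varepsilon u_-^2<1/64$ and
$\varepsilon u_-^2<1/80$, respectively. The small parameter there is
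$|\theta_+-\theta_-|$, in a setting where $|z^m_\pm-z_\pm|\le C|\theta_+-\theta_-|$.
Since $z^m_\pm$ have equal pressures and velocities, this gives
$\delta\le C|\theta_+-\theta_-|$.
\end{remark}

\begin{remark}
Condition \eqref{light} makes the electromagnetic energy below positive definite,
as was noted in \cite{YZout}. It is also the threshold of linear stability.
Linearizing at $(z_-,0,0)$ and using the Eulerian coordinate $y$ gives
$\varepsilon b_{tt}+b_t+u_-b_y=b_{yy}$. This has solutions $\ee^{iky+\nu t}$ with
$\nu=-iu_-k-(1-\varepsilon u_-^2)k^2+O(k^3)$, which grow for small $k\neq0$ if
$\varepsilon u_-^2>1$.
\end{remark}

Theorem \ref{thm1} is the case $z^m_\pm=z_\pm$ of Theorem \ref{thm2}, so we prove
only the latter. Section \ref{sec2} contains the Hardy inequality and the bounds
on the profile, and Section \ref{sec3} the stability proof. The routine local
theory is given in the appendix.

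\section{Preliminaries}\label{sec2}

The weight $a^0=2\tau/\rho^2$ satisfies $0<a^0\le2$ and $|a^0_x|\le4/\rho$.

\begin{lemma}\label{hardy}
For $h\in H^1(\R\times(0,T))$ we have
$\displaystyle\|h/\rho\|_T^2\le4\|h_x\|_T^2+2\iint a^0_th^2$.
\end{lemma}

\begin{proof}
Since $\rho^{-2}=a^0_t+(x/\rho^2)_x$ and $|x|\le\rho$,
\[
\|h/\rho\|_T^2=\iint a^0_th^2-2\iint\frac{x}{\rho^2}hh_x
\le\iint a^0_th^2+\frac12\|h/\rho\|_T^2+2\|h_x\|_T^2 .\qedhere
\]
\end{proof}

We quote two classical facts about the individual waves. For small $\delta$, the
self-similar solution in \eqref{contact} exists, is unique, and satisfies
\begin{equation}\label{gauss}
|\Theta^c-\theta^m_\pm|+\sum_{k=1}^4\tau^{k/2}|\partial_x^k\Theta^c|
\le C\delta\ee^{-cx^2/\tau}\qquad(\pm x\ge0);
\end{equation}
see \cite{DP,HL}. Also, by \cite{MN},
\begin{equation}\label{fan}
\sup_x|Z^r_\pm(x,t)-z^r_\pm(x/t)|\to0\qquad(t\to\infty).
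\end{equation}

Let $P$ and $S$ be the pressure and entropy of $Z$. We have $V_t=U_x$, hence
$\Theta S_t=c_v\Theta_t+PU_x$. The errors of $Z$ in the momentum and temperature
equations are therefore
\[
F=U_t+P_x-\mu\Big(\frac{U_x}V\Big)_x,\qquad
G=\Theta S_t-\kappa\Big(\frac{\Theta_x}V\Big)_x-\mu\frac{U_x^2}V .
\]
Put
\[
Y=V-V^c,\qquad \Gamma=|Z_x|+|Z_{xx}|+|Z_{xxx}|,\qquad \ell(t)=\min\{\delta,1/\tau\}.
\]
For $\delta\le1$,
\begin{equation}\label{ell}
\delta/\rho^2\le\delta/\tau\le\ell,\qquad
\|\ell\|_{L^2(\R_+)}\le C\delta^{1/2},\qquad
\|\ell\|_{L^{4/3}(\R_+)}\le C\delta^{1/4}.
\end{equation}
The next lemma is of a standard kind; compare \cite{MN,HLM,WZ}.

\begin{lemma}\label{profile}
For small $\delta$ the following hold.
\begin{itemize}
\item[\rm(i)] $|Z-z_-|+|Y|\le C\delta$, \ $0\le Y_t\le C\ell$, \ $|Y_x|\le C\ell$,
\ and \ $\Gamma\le C(\delta\sqrt\tau/\rho^2+\ell)$.
\item[\rm(ii)] $|V_t-Y_t|+|S_t|\le C\delta/\rho^2$ \ and \
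$|Z_t|\le C(\delta/\rho^2+Y_t)$.
\item[\rm(iii)] $\|(F,G)\|_{L^1}+\|(F,G)\|_{H^1}\le C\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=w_\pm(x,\tau)$ and $d=(w_r-w_l)/2\le C\delta$. With $x=\xi+\tau w_0(\xi)$ and
$j=x_\xi=1+\tau w_0'(\xi)$, we have $w=w_0(\xi)$ and
\[
w_x=\frac{w_0'}{j},\qquad w_{xx}=\frac{w_0''}{j^3},\qquad
w_{xxx}=\frac{w_0'''}{j^4}-\frac{3\tau(w_0'')^2}{j^5}.
\]
Now $|w_0''|+|w_0'''|\le Cw_0'$ and $d\ee^{-2|\xi|}\le w_0'\le4d\ee^{-2|\xi|}$. Thus
$0\le w_x\le C\ell$ and $|w_{xx}|+|w_{xxx}|\le Cw_0'/j^3\le Cw_x$. Using
$\int w_x=2d$ and substituting $\beta=d\ee^{-2|\xi|}$, we get
\begin{equation}\label{burgers}
\int\big(w_x^2+|w_{xx}|+|w_{xxx}|\big)
\le C\ell+C\int_0^d\frac{\mathrm{d}\beta}{(1+\tau\beta)^2}\le C\ell .
\end{equation}
The wave $Z^r_\pm$ is a smooth function of $w$, with $w_t=-ww_x$ and
$(V^r_\pm)_t=2V^r_\pm w_x/(\gamma+1)$. Together with \eqref{contact},
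\eqref{gauss} and $\ee^{-cx^2/\tau}\le C\tau/\rho^2$, this proves (i) and (ii),
except for the bound on $S_t$.

That bound and (iii) hold for each wave taken alone. For a rarefaction wave,
$S_t=0$ and $U_t+P_x=0$. Hence $F,G,F_x,G_x$ are $O(w_x^2+|w_{xx}|+|w_{xxx}|)$, and
are $O(\ell)$ in $L^1\cap L^\infty$ by \eqref{burgers}. For the contact wave, $P$ is
constant and $\Theta S_t=\kappa(\Theta_x/V)_x$. Hence $S_t=O(\delta/\rho^2)$, and
$F,G,F_x,G_x$ are $O(\delta\tau^{-3/2}\ee^{-cx^2/\tau})$.

To pass to the sum, choose $c_1>0$ with $|w_\pm|\ge2c_1$. Call a function
negligible if it and its derivatives $\partial_x^k$ $(k\le3)$, $\partial_t$,
$\partial_t\partial_x$ are $O(\delta\ee^{-c(|x|+\tau)})$. If $x\le c_1\tau$, the
characteristic of $w_+$ starts at $\xi\le x-2c_1\tau\le-c(|x|+\tau)$, so
$Z^r_+-z^m_+$ is negligible there. Likewise $Z^r_--z^m_-$ is negligible for
$x\ge-c_1\tau$, and $Z^c-z^m_\pm$ for $\pm x\ge c_1\tau$. In each of the three regions
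cut out by $x=\pm c_1\tau$, the profile $Z$ thus differs from a single wave by a
negligible function. This changes $S_t,F,G,F_x,G_x$ by
$O(\delta\ee^{-c(|x|+\tau)})$, which respects the stated bounds.
\end{proof}

\section{Proof of Theorem \ref{thm2} (Composite wave)}\label{sec3}

Set $\pi=p-P$ and $\sigma=s-S$. Since $\theta s_t=c_v\theta_t+pu_x$, the system
\eqref{nsm} gives
\begin{equation}\label{pert}
\phi_t=\psi_x,\qquad \psi_t+\pi_x=q_{1x}-vJb-F,\qquad
\theta\sigma_t=q_{2x}+g,\qquad (vb)_t=J_x,
\end{equation}
where
\[
q_1=\mu\Big(\frac{u_x}v-\frac{U_x}V\Big),\quad
q_2=\kappa\Big(\frac{\theta_x}v-\frac{\Theta_x}V\Big),\quad
g=\mu\Big(\frac{u_x^2}v-\frac{U_x^2}V\Big)+vJ^2-\zeta S_t-G .
\]
We measure $W$ on $[0,T]$ by $M=M(T)$, where
\[
M^2=\sup_{0\le t\le T}N(t)^2+\int_0^T\Big(\|\phi_x\|_{H^1}^2
+\|(\psi_x,\zeta_x)\|_{H^2}^2+\|(E_x,b_x,J)\|^2\Big)\dd t .
\]

\begin{proposition}[A priori estimate]\label{apriori}
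Assume \eqref{light}. There are $m_0\in(0,1]$ and $C_0\ge1$, independent of $T$,
such that every solution $W\in X([0,T])$ with $M,\delta\le m_0$ satisfies
$M^2\le C_0(N(0)^2+\delta^{1/4})$.
\end{proposition}

We first deduce the theorem. By Lemma \ref{local}, a solution extends uniquely
by a fixed time from any $t_0$ at which $N(t_0)+\delta^{1/2}\le m_1$, and $M(T)$ is
continuous in $T$. Take $\delta_1=\varepsilon_1^4$, with $\varepsilon_1$ so small that
\[
(2C_0\varepsilon_1)^{1/2}+\delta_1^{1/2}<\min\{m_0,m_1\}.
\]
Then $M(0)<m_0$, and by Proposition \ref{apriori} $M(T)$ never reaches $m_0$. The
solution is therefore global, belongs to $X([0,\infty))$, and obeys the bound in
\eqref{conclusion}. By the inequality
\begin{equation}\label{sobolev}
\|h\|_{L^\infty}^2\le2\|h\|\,\|h_x\|,
\end{equation}
the function $\|W(t)\|_{L^\infty}^4$ is integrable on $\R_+$. It is also uniformly
continuous: the equations bound $\|W_t\|$ uniformly in time, so \eqref{sobolev}
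gives $\|W(t)-W(t')\|_{L^\infty}^2\le C|t-t'|$. Hence it tends to zero, and
\eqref{limit} follows from \eqref{fan}.

It remains to prove Proposition \ref{apriori}. From now on $M,\delta\le m_0$, with
$m_0$ small. By \eqref{sobolev},
\begin{equation}\label{sup}
|W|+|\Phi_x|+|J|\le CM,\qquad \int_0^T\|W\|_{L^\infty}^4\dd t\le CM^4 .
\end{equation}
In particular $z$ and $Z$ stay near $z_-$, and
$\varepsilon u^2,\varepsilon U^2\le1-c$. The equations give
$\Phi_t\in L^2(0,T;H^1)$ and $(E_t,b_t)\in L^2(0,T;L^2)$. Define
\[
K=\|W/\rho\|_T<\infty,\qquad \Lambda=|W_x|+|J|+\Gamma|W| .
\]
By the mean value theorem,
\begin{equation}\label{pointwise}
|(\pi,\sigma,vb)|\le C|W|,\qquad
|(\pi,\sigma,vb)_x|+|q_1|+|q_2|+|z_x||W|\le C\Lambda .
\end{equation}
Since $\Gamma\le C(\delta/\rho+\ell)$, \eqref{ell} gives
\begin{equation}\label{L2}
\|\ell W\|_T\le C\delta^{1/2},\qquad
\|\Gamma W\|_T\le C(\delta^{1/2}+\delta K),\qquad
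\|\Lambda\|_T\le C(1+\delta K).
\end{equation}
Finally,
$|g|\le C(\psi_x^2+J^2+\ell|\psi_x|+\ell^2|W|+\delta|W|/\rho^2)+|G|$, while
H\"older's inequality, \eqref{ell} and \eqref{sup} give
$\iint|W||(F,G)|\le C\int_0^T\ell\|W\|_{L^\infty}\dd t\le C\delta^{1/4}$. Thus
\begin{equation}\label{source}
\iint|W|(|F|+|g|)\le C(M^3+\delta^{1/4}+\delta K^2).
\end{equation}

We begin with the weighted estimate. As $K$ is always accompanied by a factor
$\delta$, it is enough to bound it by a constant.

\begin{lemma}\label{weighted}
We have $K\le C$ and $\displaystyle\iint|Z_t|(E^2+b^2)\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{pert}, both $h=\sigma$ and $h=vb$ satisfy $h_t=\alpha(q_x+\tilde g)$, with
$(\alpha,q,\tilde g)=(1/\theta,q_2,g)$ and $(1,J,0)$, respectively. For a smooth
weight $a$ that is bounded together with its first derivatives,
\[
\iint a_th^2=\Big[\int ah^2\Big]_0^T+2\iint(a\alpha h)_x\,q-2\iint a\alpha h\tilde g .
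\]
Since $|(\alpha h)_x|+|q|\le C\Lambda$, we obtain from \eqref{L2} and \eqref{source}
\begin{equation}\label{standing}
\iint a_th^2\le C\|a\|_{L^\infty}(1+\delta K^2)+C\|a_xW\|_T(1+\delta K).
\end{equation}
With $a=a^0$, Lemma \ref{hardy} yields
\begin{equation}\label{zero-speed}
\|(\sigma,vb)/\rho\|_T^2\le C(1+K+\delta K^2).
\end{equation}

For the acoustic modes, regard $p$ as a function of $(v,s)$ and put
$\lambda^2=\gamma p/v=-p_v$. As $p_s/\theta=(\gamma-1)/v$ and $|V_t|+|S_t|\le C\ell$,
\[
\pi_t+\lambda^2\psi_x=\frac{\gamma-1}{v}(q_{2x}+g)+O(\ell|W|).
\]
Let $\chi=\tau^{-1/2}\arctan(x/\sqrt\tau)$. Then
\[
\chi_x=\rho^{-2}\le\tau^{-1},\quad |\chi|\le C\tau^{-1/2},\quad
|\chi_t|\le C\tau^{-3/2},\quad |\chi|\Gamma\le C(\delta\rho^{-2}+\tau^{-3/2}).
\]
Multiply the equation for $\pi$ by $\chi\psi$ and the equation for $\psi$ by
$\chi\pi$. Adding and integrating gives
\begin{align*}
\iint\frac{\pi^2+\lambda^2\psi^2}{2\rho^2}=\Big[\int\chi\pi\psi\Big]_0^T
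+\iint\Big\{&-\chi_t\pi\psi-\frac12\chi(\lambda^2)_x\psi^2+(\chi\pi)_xq_1
+\chi\pi(vJb+F)\\
&+(\gamma-1)\Big[\Big(\frac{\chi\psi}v\Big)_xq_2-\frac{\chi\psi}v\,g\Big]
+O(\ell|\chi||W|^2)\Big\}.
\end{align*}
By \eqref{pointwise}, $|(\lambda^2)_x|\le C(|W_x|+\Gamma)$ and Young's inequality,
the expression in braces is at most
\[
C\Big(\tau^{-3/2}|W|^2+\tau^{-1}|W|^4+\delta\rho^{-2}|W|^2+\Lambda^2+|W|(|F|+|g|)\Big).
\]
Here $\iint\tau^{-1}|W|^4\le M^2\int_0^T\tau^{-1}\|W\|_{L^\infty}^2\dd t\le C$ by
\eqref{sup}. Using \eqref{L2} and \eqref{source} again, we find
\begin{equation}\label{acoustic}
\|(\pi,\psi)/\rho\|_T^2\le C(1+\delta K^2).
\end{equation}

The map $(v,\theta)\mapsto(p,s)$ is a diffeomorphism and $E=J-ub$, so
$|W|\le C|(\pi,\psi,\sigma,vb,J)|$. Hence \eqref{zero-speed}, \eqref{acoustic} and
$\|J\|_T\le1$ give $K^2\le C(1+K+\delta K^2)$. For small $\delta$ this implies
$K\le C$.

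Now take $a=Y$ and $h=vb$ in \eqref{standing}. We get
$\iint Y_t(vb)^2\le C\delta+C\|\ell W\|_T\le C\delta^{1/2}$. The second assertion
follows, because Lemma \ref{profile} gives
\[
|Z_t|(E^2+b^2)\le C\big(\delta|W|^2/\rho^2+\delta J^2+Y_t(vb)^2\big).\qedhere
\]
\end{proof}

The next three lemmas bound each part of $M^2$ by a multiple of
\[
Q=N(0)^2+M^3+\delta^{1/4}.
\]
From \eqref{sup}, \eqref{L2}, \eqref{source} and $K\le C$ we have
\begin{equation}\label{errors}
\big\||W||W_x|+\Gamma|W|\big\|_T\le C(M^2+\delta^{1/2}),\qquad
\iint|W|(|F|+|g|)+\delta K^2\le CQ .
\end{equation}

To treat the field, introduce $D_x=v^{-1}\partial_x$ and $D_t=\partial_t-uD_x$. These
are the partial derivatives in the Eulerian coordinates $(y,t)$, defined by
$y_x=v$, $y_t=u$, and so they commute. Maxwell's equations read
\begin{equation}\label{maxwell}
\varepsilon D_tE-D_xb+J=0,\qquad D_tb-D_xE=0 .
\end{equation}
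The quadratic form $H=\frac12(\varepsilon E^2+b^2)+\varepsilon UEb$ is uniformly
positive definite, since $\varepsilon U^2\le1-c$. Any triple $(E,b,J)$ solving
\eqref{maxwell}, whether or not $J=E+ub$, satisfies
\[
D_tH-D_x\Big(Eb+\frac U2(\varepsilon E^2+b^2)\Big)+J(E+Ub)
=\varepsilon Eb\,D_tU-\frac12(\varepsilon E^2+b^2)D_xU .
\]
Multiply by $v$ and integrate. As $vD_tH=(vH)_t-(uH)_x$ and $U_x=V_t$, we obtain
\begin{equation}\label{poynting}
\ddt\int vH+\int vJ(E+Ub)\le C\int|Z_t|(E^2+b^2).
\end{equation}
This holds already for $(E,b)\in C([0,T];L^2)$ and $J\in L^2(0,T;L^2)$, because
\eqref{maxwell} is preserved by mollification in $y$.

\begin{lemma}\label{zero}
We have $\sup_{t\le T}\|W\|^2+\|(\psi_x,\zeta_x,J)\|_T^2\le CQ$.
\end{lemma}

\begin{proof}
For a smooth function $k(v,s)$ let
\[
\hat k=k(v,s)-k(V,S)-k_v(V,S)\phi-k_s(V,S)\sigma=O(|\Phi|^2).
\]
The energy $e=c_vv^{1-\gamma}\ee^{s/c_v}$ has a positive definite Hessian, so
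$\eta=\psi^2/2+\hat e$ is comparable to $|\Phi|^2$. The pressure
$p=Rv^{-\gamma}\ee^{s/c_v}$ is convex, so $\hat p\ge0$. From $e_v=-p$ and
$e_s=\theta$ we get
\[
\eta_t=\psi\psi_t-\pi\phi_t+\zeta\sigma_t-V_t\hat p+S_t\hat\theta,
\]
and hence, by \eqref{pert},
\begin{equation}\label{entropy}
\ddt\int\eta+\int\Big(\psi_xq_1+\Big(\frac\zeta\theta\Big)_xq_2+vJb\psi\Big)
=\int\Big(-V_t\hat p+S_t\hat\theta-\psi F+\frac\zeta\theta\,g\Big).
\end{equation}
Since $Y_t\hat p\ge0$, Lemma \ref{profile}(ii) gives
$-V_t\hat p+S_t\hat\theta\le C\delta|W|^2/\rho^2$. Up to errors
$O(|W||W_x|+\Gamma|W|)$, the functions $q_1$, $q_2$, $(\zeta/\theta)_x$ equal
$\mu\psi_x/v$, $\kappa\zeta_x/v$, $\zeta_x/\theta$. Therefore
\[
\psi_xq_1+(\zeta/\theta)_xq_2\ge c(\psi_x^2+\zeta_x^2)-C(|W||W_x|+\Gamma|W|)^2 .
\]
Add \eqref{poynting} to \eqref{entropy}, and note that $vJ(E+Ub)+vJb\psi=vJ^2$.
Integration in time, with \eqref{errors} and Lemma \ref{weighted}, gives the claim.
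\end{proof}

\begin{lemma}\label{field}
We have $\sup_{t\le T}\|(E_x,b_x)\|^2+\|(E_x,b_x)\|_T^2\le CQ$.
\end{lemma}

\begin{proof}
The triple $(D_xE,D_xb,D_xJ)$ also solves \eqref{maxwell}, so \eqref{poynting}
applies to it. The last equation of \eqref{nsm} says that $E_x=vb_t-ub_x$, whence
\[
D_xJ=b_t+bD_xu,\qquad D_xE+UD_xb=b_t-\psi D_xb .
\]
The terms $bD_xu$ and $\psi D_xb$ are $O(|W||W_x|+\Gamma|W|)$, and
$|Z_t|\le C\delta$. Thus \eqref{poynting} and \eqref{errors} give
\begin{equation}\label{bt}
\sup_{t\le T}\|(E_x,b_x)\|^2+\|b_t\|_T^2\le CQ .
\end{equation}
Next, substituting $E_x=vb_t-ub_x$ in the fourth equation of \eqref{nsm} gives
\[
(1-\varepsilon u^2)\frac{b_x}v=\varepsilon E_t-\varepsilon ub_t+J .
\]
Multiply by $b_x$ and use $\iint E_tb_x=[\int Eb_x]_0^T+\iint E_xb_t$, which follows
by mollification in $x$. Substituting for $E_x$ once more, we obtain
\[
\iint(1-\varepsilon u^2)\frac{b_x^2}v=\varepsilon\Big[\int Eb_x\Big]_0^T
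+\iint\big(\varepsilon vb_t^2+(J-2\varepsilon ub_t)b_x\big).
\]
Since $1-\varepsilon u^2\ge c$, Young's inequality, Lemma \ref{zero} and \eqref{bt}
give $\|b_x\|_T^2\le CQ$. The same bound for $E_x=vb_t-ub_x$ follows.
\end{proof}

For the derivatives of the fluid variables, put
$\cE(\Phi)=\sup_{t\le T}\|\Phi\|^2+\|(\psi_x,\zeta_x)\|_T^2$.

\begin{lemma}\label{fluid}
We have $\cE(\Phi_x)+\cE(\Phi_{xx})+\|(\phi_x,\phi_{xx})\|_T^2\le CQ$.
\end{lemma}

\begin{proof}
Freeze the coefficients at $z_-$ and write
\begin{equation}\label{linear}
\phi_t=\psi_x,\qquad
\psi_t-\frac{p_-}{v_-}\phi_x+\frac R{v_-}\zeta_x-\frac\mu{v_-}\psi_{xx}=f_1,\qquad
c_v\zeta_t+p_-\psi_x-\frac\kappa{v_-}\zeta_{xx}=f_2 .
\end{equation}
To find $f=(f_1,f_2)$, observe that the second and third equations of \eqref{nsm}
have the form
\[
(u_t,c_v\theta_t)=\cA(z)z_x+\cB(z)(u,\theta)_{xx}+\cC(z)[z_x,z_x]+vJ(-b,J),
\]
with $\cA,\cB,\cC$ smooth and $\cC(z)$ symmetric bilinear. The profile satisfies the
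same equations with $(F,G)$ as the last term. Hence
\begin{align*}
f={}&(\cA(z)-\cA(z_-))\Phi_x+(\cB(z)-\cB(z_-))(\psi,\zeta)_{xx}
+\cC(z)[\Phi_x,\Phi_x+2Z_x]+vJ(-b,J)\\
&+(\cA(z)-\cA(Z))Z_x+(\cB(z)-\cB(Z))(U,\Theta)_{xx}+(\cC(z)-\cC(Z))[Z_x,Z_x]-(F,G).
\end{align*}
We have $|z-z_-|+|z_x|+\Gamma+|W|\le C(M+\delta)$ and $|J_x|\le C\Lambda$. The
product rule gives
\[
|f|+|f_x|\le C(M+\delta)\big|(W_x,J,\Phi_{xx},\psi_{xxx},\zeta_{xxx})\big|
+C\Gamma|W|+C|(F,G,F_x,G_x)| .
\]
By \eqref{L2}, $K\le C$ and Lemma \ref{profile}(iii),
\begin{equation}\label{f}
\|(f,f_x)\|_T\le C(M^2+\delta^{1/2}).
\end{equation}

We claim that solutions of the linear system \eqref{linear} satisfy
\begin{equation}\label{gain}
\cE(\Phi_x)+\|\phi_x\|_T^2\le C\big(\cE(\Phi)+\|\Phi_x(0)\|^2+\|f\|_T^2\big).
\end{equation}
Multiplying the second equation by $-v_-\phi_x$ and using $\psi_{xx}=\phi_{xt}$, we get
\[
\ddt\int\Big(\frac\mu2\phi_x^2-v_-\psi\phi_x\Big)+p_-\|\phi_x\|^2
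=v_-\|\psi_x\|^2+\int(R\zeta_x-v_-f_1)\phi_x .
\]
By Young's inequality, $\sup_t\|\phi_x\|^2+\|\phi_x\|_T^2$ is bounded by the right
side of \eqref{gain}. Each of $h=\psi,\zeta$ now solves a heat equation
$h_t-\nu h_{xx}=\tilde f$, with a constant $\nu>0$ and with $\|\tilde f\|_T^2$ bounded
in the same way. The inequality
$\ddt\|h_x\|^2+\nu\|h_{xx}\|^2\le\nu^{-1}\|\tilde f\|^2$ completes the proof of
\eqref{gain}.

The coefficients are constant, so $\Phi_x$ solves \eqref{linear} with source $f_x$.
Apply \eqref{gain} to $\Phi$ and then to $\Phi_x$, and use \eqref{f} and Lemma
\ref{zero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Lemmas \ref{zero}--\ref{fluid} add up to $M^2\le C(N(0)^2+M^3+\delta^{1/4})$. For
small $m_0$ the cubic term is absorbed by the left side.
\end{proof}

\appendix
\section{Local existence and uniqueness}

We record the usual iteration, since the fluid and the field have different
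regularities.

\begin{lemma}\label{local}
There are $m_1,T_1\in(0,1]$ such that, for any $t_0\ge0$ and any data with
$n:=N(t_0)+\delta^{1/2}\le m_1$, the system \eqref{nsm} has a unique solution
$W\in X([t_0,t_0+T_1])$. It is continuous in time with values in $H^2\times H^1$.
\end{lemma}

\begin{proof}
The bounds on $Z$ are uniform in time, so we take $t_0=0$ and write $T=T_1$. The
set of $W\in X([0,T])$ with $\phi_t=\psi_x$ and $M\le C_1n$ is complete for the norm
\[
\|W\|_*=\sup_{t\le T}\big(\|\Phi\|_{H^1}+\|(E,b)\|\big)+\|(\psi,\zeta)_{xx}\|_T .
\]
Given $W$ in this set, let $\tilde W$ solve the linear systems \eqref{linear} and
\eqref{maxwell} with the prescribed data, and with $f,v,u,J$ computed from $W$. The
first system is solved by the Fourier transform. In the coordinates $(y,t)$, the
second is a pair of transport equations with constant speeds for
$\sqrt\varepsilon\tilde E\pm\tilde b$, whose sources are $O(M)$ in $H^1$.

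Testing \eqref{linear} with
$(p_-\tilde\phi/v_-,\tilde\psi,\tilde\zeta/\theta_-)$ gives
$\cE(\tilde\Phi)\le C(n^2+\|f\|_T^2)$, as $T\le1$. The bound \eqref{f} holds for $W$,
since it uses only the formula for $f$ and the bound on $K$, and here $K\le M$.
With \eqref{gain} we obtain
\[
\tilde M\le C(n+M^2+TM).
\]
The set is thus mapped into itself if $C_1=2C$ and $m_1,T$ are small.

For two elements $W,W'$, the difference $f(W)-f(W')$ is the sum of
$(\cB(z)-\cB(z_-))(\psi-\psi',\zeta-\zeta')_{xx}$ and terms that are
$O(\|W-W'\|_*)$ in $L^\infty(0,T;L^2)$. The difference of the new fields solves the
Maxwell system with the coefficients of $W$ and with sources
$O(|J-J'|+|\Phi-\Phi'||(\tilde E',\tilde b')_x|)$, which obey the same bound. By the
linear estimates,
\[
\|\tilde W-\tilde W'\|_*\le C(M+\delta+\sqrt T)\|W-W'\|_*,
\]
so the map is a contraction for small $m_1,T$. Its fixed point solves \eqref{nsm}.
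It is continuous in $H^2\times H^1$ because $\phi_t\in L^2(0,T;H^2)$, $\psi$ and
$\zeta$ solve heat equations, and the field solves transport equations, all with
sources in $L^2(0,T;H^1)$.

If $W'$ is any other solution in $X$ with the same data, the last estimate holds on
a short interval, and the size of $W'$ affects only the coefficient of $\sqrt T$.
Hence $W'=W$ there, and by continuation on the whole interval.
\end{proof}

\end{document}
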